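\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kr}{\kappa_{\rm res}}

\title{Sharp Criteria for Beating Transitions of Asymmetric Gaussian Beams, in the Width Equations and in a GNLS Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The widths of an asymmetric Gaussian beam in a nonlinear graded-index waveguide beat in one of two ways, according to whether their oscillation amplitudes change places. Ianetz and Schiff found a necessary condition for a transition between the two types, within an integrable approximation to the variational equations for the widths. We replace it by a necessary and sufficient condition, which gives exactly two transitions in the detuning, both in closed form. For the untruncated width equations, with cubic-quintic (CQ) or saturable (SAT) nonlinearity, we prove that small oscillations keep their type over infinite distance, outside two exponentially short intervals of detuning. Finally, for a weak saturable nonlinearity we dispense with the variational approximation. We prove that both types of beating occur in the generalized nonlinear Schr\"odinger equation (GNLSE) itself, and locate the transitions. They differ from the variational ones at leading order: at exact resonance the GNLSE has one transition as the shape of the input is varied, where the width equations have two.
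\end{abstract}

\section{Introduction}

In the collective variable approximation (CVA), the two widths of an elliptic Gaussian beam move like a particle in a two dimensional potential. Numerical work on this system \cite{IKW} revealed a slow beating superimposed on the fast breathing. In type I beating one width always oscillates more strongly than the other; in type II beating they take turns. Ianetz and Schiff \cite{IS} traced this to a $1:1$ resonance. Using an integrable normal form, they showed that a change of type requires one of four quantities $\Delta_1,\ldots,\Delta_4$ to vanish.

This leaves three questions. First, the condition is not sufficient, and to evaluate it one must solve two nonlinear equations numerically. Second, it concerns a truncated Hamiltonian, and does not say whether a solution of the true width equations keeps its type. Third, the width equations are themselves an approximation to the GNLSE. The purpose of this paper is to address these questions, in Theorems 1, 2 and 3 respectively.

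The normal form of the $1:1$ resonance has a long history \cite{Ku,Ve}. Its periodic orbits and phase portraits are classified in \cite{MP}; see also \cite{HH}, and \cite{MMP} for a recent extension. We use the standard reduction to a sphere and claim no novelty for the portraits. Thresholds for energy exchange have been found by asking when a distinguished trajectory is a separatrix \cite{AKMT,MS}, usually for a launch with all the energy in one oscillator. Theorem 1 applies this idea to every launch from rest. The idea behind Theorem 2, that exponentially accurate averaging confines the irregular motion near a separatrix to an exponentially thin layer, is due to Neishtadt \cite{Ne}.

For Schr\"odinger equations on the circle, beating has been proved by normal form methods \cite{GV}, and the averaged equation for a harmonic trap is studied in \cite{GHT,BEM}. Frequency shifts caused by second harmonics are familiar for trapped condensates \cite{DMP}. For saturable graded-index fibers, the recent study \cite{DLRA} compares the CVA with simulations of circular beams. We know of no earlier determination of beating transitions in the GNLSE itself. The main difficulty there is that the two beating modes are coupled quadratically to an infinite ladder of others, and the relevant quadratic form is indefinite.

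The paper is organized as follows. Section 2 recalls the models and defines the two types. Section 3 gives the criterion for the normal form and its counterpart for the exact Hamiltonian. Section 4 applies these to the CQ and SAT width equations, and then treats the SAT GNLSE. Section 5 concludes. Appendices A and B contain the proofs of Theorems 2 and 3. No simulations are used; the decimals quoted come from polylogarithms evaluated at a single point.

\section{Models, the collective variable approach and types of beating}

The GNLSEs in the CQ and SAT cases are
\begin{eqnarray}
2i\psi_z+\psi_{xx}+\psi_{yy}+\left(|\psi|^2-Q|\psi|^4-g(x^2+y^2)\right)\psi&=&0\ ,\\
2i\psi_z+\psi_{xx}+\psi_{yy}+\left(\frac{|\psi|^2}{1+\alpha^2|\psi|^2}-g(x^2+y^2)\right)\psi&=&0\ .\label{sat}
\end{eqnarray}
For a Gaussian trial function with widths $a_x,a_y$ and $\int|\psi|^2=4\pi E$, the CVA gives \cite{IS} $\ddot a_x=-\partial V/\partial a_x$, $\ddot a_y=-\partial V/\partial a_y$. Here a dot is a $z$-derivative and
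\begin{equation}
V=\frac12\left(\frac1{a_x^2}+\frac1{a_y^2}\right)+\frac g2(a_x^2+a_y^2)+f(\ln a_xa_y)\ ,\label{V}
\end{equation}
$$f_{\rm CQ}(l)=-Ee^{-l}+\frac{16}9QE^2e^{-2l}\ ,\qquad
f_{\rm SAT}(l)=-\frac{e^l}{4E\alpha^4}{\rm Li}_2(-4E\alpha^2e^{-l})\ .$$
We use the scaling symmetry to put the minimum of $V$ at $a_x=a_y=a_{\rm min}=1$. Thus in the width equations $g$ stands for $ga_{\rm min}^4$.

The beam is launched with
\begin{equation}
a_x(0)=1+\eta(s+d)\ ,\qquad a_y(0)=1+\eta(s-d)\ ,\qquad \dot a_x(0)=\dot a_y(0)=0\ .\label{ic}
\end{equation}
Here $\eta$ is small, $d$ measures eccentricity, $s$ measures mismatch of size, and $ds\ne0$. In the notation of \cite{IS}, $2\eta d=a_0(r-1/r)$ and $2\eta s=a_0(r+1/r)-2$.

Let $\omega$ be the common frequency of the two modes at resonance. We measure the oscillation amplitudes, and their contrast, by
\begin{equation}
{\cal A}_{x,y}^2=(a_{x,y}-1)^2+\frac{\dot a_{x,y}^2}{\omega^2}\ ,\qquad
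\chi(z)=\frac{{\cal A}_x^2-{\cal A}_y^2}{4\eta^2ds}\ ,\label{chi}
\end{equation}
so that $\chi(0)=1$. The contrast carries a fast ripple of size $O(\eta)$, which a definition must allow for. We say the beating is \emph{permanently of type I} if $\chi\ge-C\eta$ for all $z$, with $C$ independent of $\eta$. It is \emph{permanently of type II} if, on every half-line $z>z_0$, $\chi$ takes values above $\frac12$ and below $-\frac12$.

\section{Small oscillations near $1:1$ resonance}

In this section $V$ is any analytic potential, symmetric in $a_x,a_y$, with a nondegenerate minimum at $(1,1)$. Put $\zeta_1=\frac12(a_x-a_y)$ and $\zeta_2=\frac12(a_x+a_y)-1$. These have unit mass in the potential
$$\tfrac12V={\rm const}+\tfrac12(\omega_1^2\zeta_1^2+\omega_2^2\zeta_2^2)+a_1\zeta_1^2\zeta_2+a_2\zeta_2^3+a_3\zeta_1^4+a_4\zeta_1^2\zeta_2^2+a_5\zeta_2^4+\cdots$$
Define
$$c_j=\frac{\omega_j\zeta_j+i\dot\zeta_j}{\sqrt{2\omega_j}}\ ,\qquad K_j=|c_j|^2\ ,\qquad P=K_1+K_2\ ,$$
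$$X+iY=2c_1\bar c_2=2\sqrt{K_1K_2}\,e^{i\phi}\ .$$
The detuning $\delta=\omega_1-\omega_2$ will be $O(\eta^2)$. Then $\chi=X/X(0)+O(\eta)$, and the normal form is $\omega_2P+N$, where
\begin{equation}
N=\delta K_1+b_1K_1^2+b_2K_1K_2+b_3K_2^2+b_5K_1K_2\cos2\phi\ .\label{N}
\end{equation}
The equations of motion of $N$ are $i\dot c_j=\partial N/\partial\bar c_j$, and the coefficients are \cite{IS,MP}
\begin{equation}
\begin{aligned}
b_1&=\frac{3a_3}{2\omega^2}-\frac{5a_1^2}{12\omega^4}\ ,&
b_2&=\frac{a_4}{\omega^2}-\frac{9a_1a_2+2a_1^2}{3\omega^4}\ ,\\
b_3&=\frac{3a_5}{2\omega^2}-\frac{15a_2^2}{4\omega^4}\ ,&
b_5&=\frac{a_4}{2\omega^2}+\frac{a_1a_2-2a_1^2}{2\omega^4}\ .
\end{aligned}\label{b}
\end{equation}
(The term with coefficient $b_4$ in \cite{IS} is $O(\eta^6)$ here, like the other terms we have dropped.) To leading order the launch (\ref{ic}) has $Y=0$ and $K_j=k_j$, where $k_1=\frac12\omega\eta^2d^2$ and $k_2=\frac12\omega\eta^2s^2$.

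\subsection{The integrable approximation}

Set
$$A=b_1-b_2+b_3+b_5\ ,\qquad B=-b_5\ ,$$
$$\Lambda=(2b_1-b_2+b_5)k_1+(b_2-2b_3-b_5)k_2\ .$$
If $b_5\neq0$ we may take $B>0$, since changing the sign of $N$ only reverses its flow. Define
\begin{equation}
M(k_1,k_2)=\min_{0<t\le k_1}\left(At+\frac{2Bk_1k_2}t\right)=
\begin{cases}Ak_1+2Bk_2\ ,&Ak_1\le2Bk_2\ ,\\ 2\sqrt{2ABk_1k_2}\ ,&Ak_1>2Bk_2\ ,\end{cases}\label{M}
\end{equation}
and
\begin{equation}
\delta_-=-\Lambda-M(k_2,k_1)\ ,\qquad \delta_+=-\Lambda+M(k_1,k_2)\ .\label{dpm}
\end{equation}

\begin{theorem}
Let $B>0$ and $A+2B>0$. Consider the orbit of $N$ starting at $Y=0$, $K_j=k_j>0$.
\begin{enumerate}
\item[(i)] If $\delta_-<\delta<\delta_+$, then $X$ is periodic or constant, and never vanishes (type I).
\item[(ii)] If $\delta<\delta_-$ or $\delta>\delta_+$, then $X$ is periodic and attains $-X(0)$ (type II).
\item[(iii)] If $\delta=\delta_\pm$, then $X$ keeps its sign and tends to $0$.
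\end{enumerate}
\end{theorem}

\noindent\emph{Proof.} Since $P$ is conserved, we can write $K_1=k_1+t$ and $K_2=k_2-t$, with $t$ in $I=[-k_1,k_2]$. We have $K_1K_2\cos2\phi=\frac12X^2-K_1K_2$ and $X^2+Y^2=4K_1K_2$. Conservation of $N$ therefore gives
\begin{eqnarray*}
\tfrac12BX^2&=&F(t)\equiv At^2+(\delta+\Lambda)t+2Bk_1k_2\ ,\\
\tfrac12BY^2&=&\tilde F(t)\equiv2B(k_1+t)(k_2-t)-F(t)\ .
\end{eqnarray*}
Also $\dot t=BXY$, so $\dot t^2=4F\tilde F$. The function $\tilde F$ is strictly concave, vanishes at $0$, and equals $-F$ at the ends of $I$. Dividing $F$ by $|t|$, separately for $t<0$ and $t>0$, shows that $F>0$ on $I$ exactly when $\delta_-<\delta<\delta_+$. It also shows that $\min_IF=0$ exactly when $\delta=\delta_\pm$.

In case (i), $X$ cannot vanish. As $\tilde F<0$ at both ends of $I$, $t$ oscillates between the zeros of $\tilde F$, or is constant if they coincide.

In case (ii), $F$ changes sign at a simple zero $t_1$ inside $I$, with $F>0$ between $0$ and $t_1$. Since $\tilde F(t_1)>0$, concavity shows that $\tilde F>0$ between $0$ and $t_1$ and that its zero at $0$ is simple. So $t$ oscillates between $0$ and $t_1$. When $t$ reaches $t_1$, $X^2$ vanishes to exactly second order in $z$, so $X$ changes sign. It equals $-X(0)$ when $t$ returns to $0$.

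In case (iii), the zero $t_1$ of $F$ is either a double zero, or an end of $I$, where $\tilde F$ vanishes too. Thus $F\tilde F$ has a simple zero at $0$ and a multiple zero at $t_1$, and is positive between them. Hence $t\to t_1$ and $X\to0$. \hfill$\Box$

If $A+2B\le0$, then $\tilde F$ is convex, so $F\le0$ at an end of $I$ and there is no window like (i).

Up to sign, $\tilde F$ and $F$ are the two quadratic factors of \cite{IS}, so we can say which of the candidates found there are real. \emph{The transition $\delta_+$ lies on $\Delta_3=0$ if $Ak_1\le2Bk_2$, and on $\Delta_2=0$ otherwise. The transition $\delta_-$ lies on $\Delta_4=0$ if $Ak_2\le2Bk_1$, and on $\Delta_2=0$ otherwise. There are no others.} In particular $\Delta_1=0$ is never a transition. It means that $\tilde F$ has a double zero at $0$, and then $F>0$ on $I$.

\subsection{The exact Hamiltonian}

The terms omitted from (\ref{N}) destroy its conservation laws, so Theorem 1 does not by itself exclude a change of type after many beats. The next result does.

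\begin{theorem}
Let $V$ depend analytically on the detuning $\delta$, with $A>0$ and $B>0$ at $\delta=0$. Fix $R>0$, and fix $d,s$ with $ds\ne0$, $Ad^2\ne2Bs^2$ and $As^2\ne2Bd^2$. There are $c,\eta_0>0$ and values
$$\delta_\pm^*=\delta_\pm+O(\eta^3)$$
with the following property. For $0<\eta<\eta_0$ and $|\delta|\le R\eta^2$, the solution of the exact width equations with data (\ref{ic}) is permanently of type I if
$$\delta_-^*+e^{-c/\eta^2}<\delta<\delta_+^*-e^{-c/\eta^2}\ ,$$
and permanently of type II if
$$\delta<\delta_-^*-e^{-c/\eta^2}\qquad\mbox{or}\qquad\delta>\delta_+^*+e^{-c/\eta^2}\ .$$
For the excluded ratios $d^2/s^2$ the same holds with $o(\eta^2)$ in place of $e^{-c/\eta^2}$.
\end{theorem}

The proof is in Appendix A. The type I window has length of order $\eta^2$, so each transition is sharp to all orders in $\eta$.

\section{Application to the models}

Write $f_k=f^{(k)}(0)$. The condition that (\ref{V}) be stationary at $(1,1)$ is $f_1=1-g$, and then
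$$\omega_1^2=\omega^2=2(1+g)\ ,\qquad\omega_2^2=\omega^2+2f_2\ .$$
Resonance is therefore $f_2=0$, and $\delta=-f_2/\omega+O(f_2^2)$. We vary $f_2$ at fixed $g\in[0,1)$. At resonance
$$a_1=-5-g\ ,\qquad a_2=\frac{2f_3-5-g}3\ ,\qquad a_3=\frac{9+g}4\ ,$$
$$a_4=6a_3-f_3\ ,\qquad a_5=a_3-f_3+\frac{f_4}3\ .$$
Put $f_3=-(1-g)p$ and $f_4=(1-g)q$. In units of $(1-g)/(3\omega^4)$, (\ref{b}) becomes
\begin{equation}
\begin{aligned}
b_1&=-(11+g)\ ,\qquad b_2=4b_1-24p\ ,\qquad b_5=2b_1+(8+4g)p\ ,\\
b_3&=b_1-(16-4g)p-5(1-g)p^2+3(1+g)q\ .
\end{aligned}\label{bg}
\end{equation}
A hat will denote $A,B,M,\Lambda$ computed in these units, with $(k_1,k_2)$ replaced by $(d^2,s^2)$. Thus
\begin{eqnarray*}
\hat A&=&(16+8g)p-5(1-g)p^2+3(1+g)q\ ,\\
\hat B&=&22+2g-(8+4g)p\ ,\\
\hat\Lambda&=&(32+4g)pd^2+\left(10(1-g)p^2-12gp-6(1+g)q\right)s^2\ .
\end{eqnarray*}
Up to $O(\eta)$ in its end points, the type I window is
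\begin{equation}
\hat\Lambda-\hat M(d^2,s^2)\ <\ \frac{12(1+g)}{1-g}\,\frac{f_2}{\eta^2}\ <\ \hat\Lambda+\hat M(s^2,d^2)\ .\label{win}
\end{equation}

\subsection{The CQ Model}

Here $f_2=E-2(1-g)$, and at resonance $p=2$, $q=6$. Hence
$$\hat A=30+54g\ ,\qquad\hat B=6(1-g)\ ,\qquad\hat\Lambda=(64+8g)d^2+(4-100g)s^2\ .$$
Both $\hat A$ and $\hat B$ are positive, so Theorem 2 applies for every $g\in[0,1)$. For $g=0$, for example, the two transitions are at $E=2+\eta^2e_\pm+O(\eta^3)$, where
$$e_-=\frac1{12}\begin{cases}34d^2-8s^2\ ,&5d^2\le2s^2\ ,\\ 64d^2+4s^2-12\sqrt{10}\,|ds|\ ,&5d^2>2s^2\ ,\end{cases}$$
$$e_+=\frac1{12}\begin{cases}64d^2+4s^2+12\sqrt{10}\,|ds|\ ,&2d^2<5s^2\ ,\\ 76d^2+34s^2\ ,&2d^2\ge5s^2\ .\end{cases}$$
As the eccentricity grows, one transition passes from $\Delta_3=0$ to $\Delta_2=0$, and the other from $\Delta_2=0$ to $\Delta_4=0$. This is the pattern identified in \cite{IS} by comparison with numerics. Letting $d/s\to0$ in these formulae gives the band with a single transition found there, now explicitly: $-\frac23\eta^2s^2<E-2<\frac13\eta^2s^2$.

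\subsection{The SAT Model}

Let $\kappa=4E\alpha^2$, and define
$$\lambda_n=-{\rm Li}_n(-\kappa)\ ,\qquad\nabla\lambda_n=\lambda_n-\lambda_{n-1}\ ,\qquad D_n=\nabla\lambda_n\ ,\qquad S_n=\nabla^2\lambda_n\ .$$
Since $\kappa\,\partial_\kappa\lambda_n=\lambda_{n-1}$, we have $f_k=\nabla^k\lambda_2/(\alpha^2\kappa)$. Resonance is $S_2=0$, which gives $\kappa=\kr=5.01715$. At this point
$$\begin{array}{lll}
\lambda_{-2}=-0.092513\ ,&\lambda_{-1}=0.138572\ ,&\lambda_0=0.833808\ ,\\
\lambda_1=1.794613\ ,&\lambda_2=2.755418\ ,&\lambda_3=3.546934\ ,\\
\lambda_4=4.118595\ ,&\lambda_5=4.494162\ ,&\lambda_6=4.724176\ .
\end{array}$$
For $n\le1$ these are elementary functions. For $2\le n\le6$ they follow from the alternating series for $\lambda_n(1/\kappa)$ and the inversion formula
$$\lambda_n(\kappa)+(-1)^n\lambda_n(1/\kappa)=\frac{l^n}{n!}+\frac{\pi^2}6\frac{l^{n-2}}{(n-2)!}+\frac{7\pi^4}{360}\frac{l^{n-4}}{(n-4)!}+\frac{31\pi^6}{15120}\frac{l^{n-6}}{(n-6)!}\ ,$$
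where $l=\ln\kappa$ and negative powers are omitted.

Write $D=D_1=D_2=0.960805$ for the common value at resonance. Then $p=S_1/D=0.27640$ and $q=(S_0-2S_1)/D=-0.06972$, so
$$\hat A=3.831+2.384g\ ,\qquad\hat B=19.789+0.894g\ ,$$
$$\hat\Lambda=(8.845+1.106g)d^2+(1.182-3.662g)s^2\ .$$
Again Theorem 2 applies for all $g\in[0,1)$. The window is (\ref{win}), with $f_2/(1-g)=p(\kappa-\kr)/\kr$ to leading order.

\subsection{The SAT equation without a trial function}

We now turn to (\ref{sat}) itself, with lengths scaled so that $g=1$. Up to a $z$-dependent phase, put $\psi=\sqrt{\pi\kappa}\,u/\alpha$, so that $\int|u|^2=1$. Then
\begin{equation}
iu_z=2Lu+\frac{\epsilon\kappa u}{1+\pi\kappa|u|^2}\ ,\qquad L=\frac{-\partial_x^2-\partial_y^2+x^2+y^2-2}4\ ,\qquad\epsilon=\frac{2E}{\kappa^2}\ .\label{u}
\end{equation}
Small $\epsilon$ at fixed $\kappa$ means that guiding is dominated by the graded index, while saturation remains significant. The input is exactly Gaussian:
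$$u(0)=(\pi a_xa_y)^{-1/2}\exp\left(-\frac{x^2}{2a_x^2}-\frac{y^2}{2a_y^2}\right)\ ,$$
with the widths (\ref{ic}). For $z>0$ the widths are defined by $a_x^2=2\int x^2|u|^2$ and $a_y^2=2\int y^2|u|^2$, and $\chi$ by (\ref{chi}) with $\omega=2$.

With all quantities evaluated at $\kr$, set
\begin{equation}
\nu_{2,0}=D+6S_4\ ,\qquad\nu_{2,2}=D+2S_3+4S_4\ ,\qquad\nu_{2,4}=D+2S_3+S_4\ ,\label{nu2}
\end{equation}
\begin{equation}
\begin{aligned}
b_1&=-\frac D2-\frac{3S_3^2}{4\nu_{2,4}}\ ,&
b_2&=-2D-S_1-\frac{12S_3^2}{\nu_{2,2}}\ ,\\
b_3&=-\frac D2+\frac{S_0}4-S_1-\frac{(S_1+6S_3)^2}{4\nu_{2,0}}\ ,&
b_5&=-D+\frac{S_1}2\ .
\end{aligned}\label{bpde}
\end{equation}

\begin{theorem}
Fix $d,s$ with $ds\ne0$, and fix $R,\tau_0>0$. There are $C,\eta_0>0$ such that, if $0<\eta<\eta_0$, $0<\epsilon\le\eta^8$ and $|\kappa-\kr|\le R\eta^2$, the solution of (\ref{u}) satisfies
$$\left|\chi(z)-\frac{X(\epsilon z)}{X(0)}\right|\le C\eta\qquad\mbox{for}\quad0\le z\le\frac{\tau_0}{\epsilon\eta^2}\ .$$
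Here $X$ is the solution of the normal form (\ref{N}) with coefficients (\ref{bpde}) and $\delta=-S_2(\kappa)$, starting at $Y=0$, $k_1=\eta^2d^2$, $k_2=\eta^2s^2$.
\end{theorem}

The proof is in Appendix B. The beat length is of order $1/(\epsilon\eta^2)$, so the theorem covers any prescribed number of beats.

Numerically, (\ref{bpde}) gives
$$(b_1,b_2,b_3,b_5)=(-0.5338,\,-0.8500,\,-0.2373,\,-0.8280)\ ,$$
so $A=-0.7491$ and $B=0.8280$. Theorem 1 applies, with $M$ always on its linear branch. The type I window is
$$-0.6104k_1+0.2965k_2<\delta<0.2965k_1+1.2034k_2\ .$$
Now put $\kappa=\kr+\eta^2\mu$ with $\mu$ fixed, so that $\delta=-(S_1/\kr)\eta^2\mu+O(\eta^4)$. \emph{For small $\eta$, over the distances in Theorem 3, the GNLSE beats with type I if}
\begin{equation}
-5.60\,d^2-22.74\,s^2\ <\ \mu\ <\ 11.53\,d^2-5.60\,s^2\ ,\label{winpde}
\end{equation}
\emph{and with type II if $\mu$ is outside the closure of this interval.} (The constants are rounded.) In the first case $\chi$ stays above a positive constant. In the second it comes within $O(\eta)$ of both $1$ and $-1$ in every beat.

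We can compare this with the CVA. In the scaling of Section 2 the weakly nonlinear limit is $g\to1$, with $1-g\sim2\epsilon D$. The coefficients (\ref{bg}), divided by $\epsilon$, then tend exactly to (\ref{bpde}) \emph{without the three terms containing $\nu_{2,m}$}. These limits are $(-0.4804,-2.1872,-0.6299,-0.8280)$, for which $A=+0.2488$.

The missing terms have a simple origin. The trial function ties the second harmonic modes to the values they have in a Gaussian. In the GNLSE they respond freely. Their detuning and their coupling are both proportional to $\epsilon$, so the relative error of the CVA does not vanish with $\epsilon$.

Since $A$ changes sign, the difference is qualitative. The GNLSE has no transitions of the kind $\Delta_2=0$ in this limit. At exact resonance, $\mu=0$, the two type I windows are
$$\mbox{CVA:}\quad0.076<|d/s|<3.30\ ,\qquad\qquad\mbox{GNLSE:}\quad|d/s|>0.697\ .$$
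Thus the CVA predicts type I for $d=s/2$ and type II for $d=4s$, and the GNLSE does the opposite in both cases.

\section{Conclusions and discussion}

We have reduced the question of beating type to the positivity of one quadratic on an interval. This gives both transitions in closed form. For the CQ and SAT width equations the resulting classification of small oscillations holds for all distances, outside exponentially thin layers. For the weakly nonlinear SAT GNLSE the same criterion holds over any fixed number of beats, but with different coefficients. The two types of beating are thus properties of the wave equation, while the CVA can put the boundary between them in the wrong place.

The results have limits. Theorems 2 and 3 are asymptotic, and we have not computed their constants, so they do not cover the larger eccentricities explored numerically in \cite{IS}. We say nothing about motion inside the thin layers. The condition $\epsilon\le\eta^8$ comes from using a single averaging step, and we do not expect it to be optimal. Finally, we have not treated the CQ GNLSE. For the CQ width equations $B$ is proportional to $(1-g)^2$, which suggests that second order averaging would be needed.

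\appendix

\section{Invariant tori and the proof of Theorem 2}

We use two classical results.

\emph{Neishtadt's theorem} \cite{Ne}. Consider a Hamiltonian $\varepsilon h'(\xi,\theta)$ with one degree of freedom, $2\pi$-periodic in the time $\theta$, and analytic and bounded on a fixed complex domain. There is a periodic canonical change of variables, $O(\varepsilon)$-close to the identity, which takes it to $\varepsilon h(\xi)+O(e^{-c_0/\varepsilon})$ on a smaller fixed domain. Here $h$ is the mean of $h'$ up to $O(\varepsilon)$. The change is a succession of averaging steps. With generators of zero mean, it preserves analytic dependence on parameters, and linear symmetries and reversing symmetries.

\emph{Moser's small twist theorem} \cite{Mo,SM}. Consider a map
$$(\vartheta,r)\mapsto(\vartheta+\vartheta_0+\gamma r+\gamma F_1,\ r+\gamma F_2)\ ,\qquad0\le r\le1\ ,\quad0<|\gamma|\le1\ ,$$
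under which each closed curve around the annulus meets its image. If $F_1,F_2$ are small enough in a certain fixed $C^k$ norm, independently of $\vartheta_0$ and $\gamma$, there is an invariant curve $r=r(\vartheta)$.

Throughout this appendix we rescale $c_j\to\eta c_j$ and put $\delta=\eta^2\mu$. Then $N$ and $k_j$ are of order $1$, and the transitions of Theorem 1 are at fixed values $\mu_\pm$. By compactness it suffices to work in a neighborhood of each $\mu_*\in[-R,R]$.

The \emph{first step} is to describe $N$ on the sphere $P=k_1+k_2$ (compare \cite{MP}). We have
$$N=U(K_1)-\tfrac12BX^2=\tilde U(K_1)+\tfrac12BY^2\ ,$$
where $U$ and $\tilde U=U-2BK_1(P-K_1)$ are strictly convex quadratics. Let $N_c=\min_{[0,P]}U$. Away from the poles there are two kinds of critical point:
\begin{itemize}
\item a pair of nondegenerate saddles with $X=U'=0$, on the level $N_c$;
\item a pair of nondegenerate minima with $Y=\tilde U'=0$. These lie below $N_c$, by the remark on $\Delta_1$ in Section 3.
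\end{itemize}
Near the pole $K_1=0$,
$$N=U(0)+\frac{\tilde U'(0)X^2+U'(0)Y^2}{4P}+\cdots\ ,\qquad\tilde U'(0)=U'(0)-2BP\ ,$$
and similarly near the other pole. So a pole at which $U$ is not minimal is a nondegenerate maximum, and there is at least one such pole.

It follows that $\{N<N_c\}$ is either empty, or consists of two discs, one in $X>0$ and one in $X<0$. Each is filled with closed orbits around a minimum. The set $\{N>N_c\}$ consists of one or two discs filled with closed orbits around a pole, and each of these orbits is symmetric under $X\to-X$. The launch point lies in the first set in case (i) of Theorem 1, and in the second in case (ii).

In each disc the period is a nonconstant analytic function of the level. Indeed, if the level $N_c$ contains a saddle or a degenerate critical point, the period diverges there. Otherwise this level is a nondegenerate minimum at a pole. The squared frequencies at the two poles are then the values of $U'\tilde U'$ at $0$ and $P$. They differ, because $U'$ and $\tilde U'$ are increasing and all four values have the same sign.

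The \emph{second step} is to reduce the exact system to a map. The cubic terms are nonresonant. Removing them by a canonical change $O(\eta)$-close to the identity gives the Hamiltonian $\omega_2P+\eta^2H'$, where the mean of $H'$ along the flow of $P$ is $N+O(\eta)$.

Remove a small cap around a pole which is a maximum, say $K_2=0$; the other case is the same with the indices exchanged. Use the canonical variables $P$, $\theta=-\arg c_2$ and $\xi=c_1e^{i\theta}$. Solve the energy equation for $P$, and take $\theta$ as the time. Neishtadt's theorem with $\varepsilon=\eta^2$ then gives the Hamiltonian
\begin{equation}
\eta^2h(\xi)+O(e^{-c_0/\eta^2})\ ,\qquad h=N/\omega+O(\eta)\ ,\label{h}
\end{equation}
analytic in $\xi$ and $\mu$. The symmetry $\zeta_1\to-\zeta_1$ and reversibility make $h$ even in both ${\rm Re}\,\xi$ and ${\rm Im}\,\xi$. Also $X=2\sqrt{K_2}\,{\rm Re}\,\xi+O(\eta)$.

Let $\Pi$ be the map of (\ref{h}) over one period in $\theta$. During a period, $h$ changes by $O(e^{-c_0/\eta^2})$. We write $T(h)$ for the period of a closed orbit of $h$.

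The \emph{third step} is to construct barriers.

\begin{lemma}
Given $C$, there are $c_1,\rho_0>0$ such that the following holds for small $\eta$. Let $e^{-c_1/\eta^2}\le\rho\le\rho_0$, and let $\Gamma$ be a closed orbit of $h$ on which $|\nabla h|\ge\rho$, $T\le C|\ln\rho|$ and $|T'|\ge\rho$. Then $\Pi$ has an invariant curve going around the annulus $|h-h(\Gamma)|\le\rho^2$ that contains $\Gamma$.
\end{lemma}

\noindent\emph{Proof.} Take as coordinates $h$ and $\vartheta=2\pi t/T(h)$, where $t$ is the time along the flow of $h$ from a transversal. By Gronwall's inequality, the derivatives of the flow up to any fixed order, for times $O(|\ln\rho|)$, are bounded by a power of $1/\rho$. By the implicit function theorem, so are those of $T$, of the coordinates and of their inverse. These bounds hold on $|h-h(\Gamma)|\le\rho^m$ once $m$ is large.

Without the remainder in (\ref{h}), $\Pi$ adds $4\pi^2\eta^2/T(h)$ to $\vartheta$. Put $h=h(\Gamma)+\rho^mr$. Then $\Pi$ has Moser's form, with
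$$\gamma=-4\pi^2\eta^2\rho^mT'/T^2\ ,\qquad|\gamma|\ge\eta^2\rho^{m+2}\ .$$
The nonlinear part of the twist contributes $O(\rho^{m-m_1})$ to the $C^k$ norms of $F_1,F_2$, with $m_1$ independent of $m$. The remainder contributes $O(\eta^{-2}\rho^{-m_2}e^{-c_0/\eta^2})$, with $m_2$ depending on $m$. Both are small if we first take $m$ large, and then $\rho_0$ and $c_1$ small. Finally, $\Pi$ preserves area on a disc, so it has the intersection property. \hfill$\Box$

The \emph{fourth step} treats $\mu_*\ne\mu_\pm$, using the lemma with a fixed small $\rho$. Orbits of $N$ with $T'\ne0$ are dense in each disc, and persist for nearby $\mu$ and small $\eta$.

In case (i), choose such an orbit surrounding the launch point. The resulting barrier confines the solution forever to a compact part of a hemisphere, so $\chi$ stays above a positive constant.

In case (ii), choose two such orbits close to the launch orbit, one on each side. The solution is trapped in a thin annulus without critical points. During each slow period it follows an orbit of $h$ with exponentially small error. It therefore passes close to the launch point and to its mirror image, where $\chi$ is close to $1$ and $-1$ respectively.

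This step places no restriction on $d/s$, and so proves the last sentence of the theorem.

The \emph{fifth step} treats $\mu_*=\mu_+$; the case $\mu_-$ is symmetric. If $Ak_1>2Bk_2$, the level $N_c$ contains the pair of saddles. If $Ak_1<2Bk_2$, it contains the pole $K_1=0$. This is a nondegenerate saddle, because
$$U'(0)=2Bk_2-Ak_1>0\ ,\qquad\tilde U'(0)=-(A+2B)k_1<0\ .$$
In both cases $h$ has the same portrait as $N$, for nearby $\mu$ and small $\eta$. By evenness its saddles lie on the axis ${\rm Re}\,\xi=0$ and on a single level $h_c$, and $h\ge h_c$ on this axis.

Let $\Phi(\mu,\eta)$ be the value of $h-h_c$ at the launch point. It is analytic in $\mu$, and $O(\eta)$-close to its limit at $\eta=0$. That limit vanishes at $\mu_+$, with derivative $(k_1-K_1^c)/\omega>0$, where $K_1^c<k_1$ is the value of $K_1$ at the saddle. So $\Phi$ has a simple zero $\mu_+^*=\mu_++O(\eta)$, and we set $\delta_+^*=\eta^2\mu_+^*$.

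Consider any family of closed orbits adjacent to the separatrix, and let $\beta=|h-h_c|$. Since the saddles are uniformly hyperbolic,
$$C^{-1}|\ln\beta|\le T\le C|\ln\beta|\ ,\qquad|\nabla h|\ge C^{-1}\beta^{1/2}$$
for small $\beta$. Fix $n>C^2+1$. For small $\sigma$, the periods at $\beta=\sigma^n$ and $\beta=\sigma$ differ by more than $1$. Hence $|T'|\ge1$ on some orbit between these levels. Apply the lemma to this orbit, with $\rho=\sigma^n=e^{-c_1/\eta^2}$. It gives a barrier in the region $\frac12\sigma^n\le\beta\le2\sigma$.

If $\Phi<-2\sigma$, the solution stays forever in one component of $\{h<h_c\}$. There ${\rm Re}\,\xi$ has a fixed sign, so $\chi\ge-C\eta$.

If $\Phi>2\sigma$, add a second barrier beyond the launch point, at a small fixed distance from the separatrix. Between the two barriers $T=O(|\ln\rho|)$. So the error in following an orbit of $h$ for one slow period is at most a power of $1/\rho$ times $e^{-c_0/\eta^2}$. This is exponentially small if $c_1$ is small, and the argument of the fourth step gives type II.

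The remaining set $|\Phi|\le2\sigma$ lies within $e^{-c/\eta^2}$ of $\delta_+^*$ if $c<c_1/n$. This proves Theorem 2.

\section{Averaging of the GNLSE and the proof of Theorem 3}

\subsection{Averaging}

Let $G(u)=\pi^{-1}\int\ln(1+\pi\kappa|u|^2)$. The nonlinear term in (\ref{u}) is $\epsilon\,\partial G/\partial\bar u$, which is globally Lipschitz on $L^2$. So (\ref{u}) has a global solution in the domain of $L$ (see \cite{CH}). It is even in $x$ and $y$, and it conserves $\int|u|^2$ and $2(Lu,u)+\epsilon G(u)$. Since $0\le G\le\kappa$,
\begin{equation}
(Lu,u)=O(\eta^2)\quad\mbox{for all }z,\mbox{ and }(Lu,u)\mbox{ varies by }O(\epsilon)\ .\label{L}
\end{equation}
By Sobolev embedding, $G$ is smooth on the form domain of $L$, with derivatives bounded on bounded sets.

On functions even in $x$ and $y$, $L$ has eigenvalues $n=0,1,2,\ldots$, which we call levels. Put $v=e^{2izL}u$ and $\tau=\epsilon z$, and let $\bar G$ be the mean of $G\circ e^{-2izL}$ over its period $\pi$. Let ${\cal F}$ be any functional whose $L^2$ gradient is bounded and Lipschitz near the orbit. Then
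\begin{equation}
{\cal F}(v(\tau))-{\cal F}(v(0))=\int_0^\tau\{{\cal F},\bar G\}\,\dd\tau'+O(\epsilon(1+\tau))\ .\label{av}
\end{equation}
To see this, note that $\dd{\cal F}/\dd\tau=\{{\cal F},G\circ e^{-2izL}\}$, and that over one period $v$ moves by $O(\epsilon)$ in $L^2$. Freezing $v$ during each period gives (\ref{av}).

For $\tau\le\tau_0/\eta^2$ the error in (\ref{av}) is $O(\eta^6)$. The formula applies to smooth functions of finitely many modes. It also applies to $\bar G$, which therefore varies by $O(\eta^6)$.

Let $\rho=x^2+y^2$, let $\theta$ be the polar angle, and let $\varphi_0=\pi^{-1/2}e^{-\rho/2}$. The normalized eigenfunctions of level $n$ are $\varphi_0h_{n,m}$, for $m=0,2,\ldots,2n$, where $h_{n,m}$ is a multiple of $\rho^{m/2}L_{n-m/2}^m(\rho)\cos m\theta$ and $L^m_k$ is a Laguerre polynomial. In particular
$$h_{1,2}=\rho\cos2\theta\ ,\qquad h_{1,0}=\rho-1\ ,$$
$$h_{2,0}=1-2\rho+\frac{\rho^2}2\ ,\qquad h_{2,2}=\frac{\rho(\rho-3)\cos2\theta}{\sqrt3}\ ,\qquad h_{2,4}=\frac{\rho^2\cos4\theta}{\sqrt{12}}\ .$$
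Removing the overall phase, write
$$v=\varphi_0\left(\sqrt{1-{\cal N}}+W_1+W_2+\cdots\right)\ ,\quad W_n=\sum_mc_{n,m}h_{n,m}\ ,\quad{\cal N}=\sum_{n\ge1,m}|c_{n,m}|^2\ .$$
The $c_{n,m}$ are canonical coordinates for the system reduced by the phase symmetry. We abbreviate:
\begin{itemize}
\item $c=(c_1,c_2)=(c_{1,2},c_{1,0})$, the two beating modes;
\item $\beta_m=c_{2,m}$, the three modes of level $2$;
\item $w$, all modes of level $3$ or more, with $\|w\|^2=\sum n|c_{n,m}|^2$.
\end{itemize}
The term of order $\eta^k$ in the Gaussian input is $\varphi_0$ times a polynomial of degree $2k$. So initially
\begin{equation}
c=\eta(d,s)+O(\eta^2)\ ,\qquad\beta=O(\eta^2)\ ,\qquad\|w\|=O(\eta^3)\ .\label{init}
\end{equation}
The functional $\bar G$ is invariant under $c_{n,m}\to e^{int}c_{n,m}$. Hence in each monomial of its Taylor series, the conjugated and the unconjugated factors have the same total level. We call this the \emph{level rule}.

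\subsection{The coefficients}

The Taylor coefficients of $\bar G$ are analytic in $\kappa>-1$. We may therefore compute them for $|\kappa|<1$, by expanding the logarithm. Let $\gamma_\ell=(-1)^{\ell-1}\kappa^\ell$, and for a polynomial $F$ define
$$\langle F\rangle_j=\sum_{\ell\ge1}\gamma_\ell\,\ell(\ell-1)^j\int Fe^{-\ell\rho}\,\frac{\dd\rho\,\dd\theta}{2\pi}\ .$$
Then
$$\langle\rho^n\rangle_0=n!\,\lambda_n\ ,\qquad\langle\rho^n\rangle_1=-n!\,D_n\ ,\qquad\langle\rho^n\rangle_2=n!\,S_n\ .$$
Apply Parseval's identity in $z$ to the $\ell$th power of $\sqrt{1-{\cal N}}+\sum W_ne^{-2inz}$. This gives
\begin{eqnarray}
\bar G&=&\lambda_2-\lambda_1{\cal N}+\sum_n\langle|W_n|^2\rangle_0+{\rm Re}\,\langle\bar W_2W_1^2\rangle_1\nonumber\\
&&-\tfrac12D_1P^2-P\langle|W_1|^2\rangle_1+\tfrac14\langle|W_1|^4\rangle_2+\cdots\label{G}
\end{eqnarray}
We have displayed all the quadratic terms, the cubic terms containing two factors from $c$, and the quartic terms in $c$ alone.

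The quadratic part is $\sum\Omega_{n,m}|c_{n,m}|^2$, where
\begin{eqnarray}
\Omega_{n,m}+\lambda_1=\langle h_{n,m}^2\rangle_0&=&\int\frac{\kappa\,\varphi_0^2h_{n,m}^2}{(1+\kappa e^{-\rho})^2}\,\dd x\,\dd y\label{Om1}\\
&=&\sum_j\binom{n-m/2}j\binom{n+m/2}j\nabla^{2j}\lambda_{2n}\ .\label{Om2}
\end{eqnarray}
The last line follows from the Laguerre integral
\begin{equation}
\int h_{n,m}^2e^{-\ell\rho}\,\frac{\dd\rho\,\dd\theta}{2\pi}=\ell^{-2n-1}\sum_j\binom{n-m/2}j\binom{n+m/2}j(\ell-1)^{2j}\ .\label{Lag}
\end{equation}

Set
$${\cal H}=\bar G-\lambda_2-\Omega_{1,0}(Lv,v)\ .$$
By (\ref{L}) and (\ref{av}), ${\cal H}$ varies by $O(\eta^6)$. Its quadratic part has coefficients $\nu_{n,m}=\Omega_{n,m}-n\Omega_{1,0}$. In particular $\nu_{1,0}=0$ and $\nu_{1,2}=-S_2=\delta$. At $\kr$, (\ref{Om2}) gives (\ref{nu2}) and the values
$$\begin{array}{c|rrrr}
&m=0&m=2&m=4&m=6\\\hline
\nu_{2,m}&-0.3583&-0.2572&0.4024&\\
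\nu_{3,m}&-1.0250&-0.9566&-0.6806&0.0471
\end{array}$$
For the higher levels, (\ref{Om1}) gives
\begin{equation}
\nu_{n,m}<\kappa-\lambda_1-nD<-0.620\qquad(n\ge4)\ .\label{high}
\end{equation}
We need one sharper bound. By convexity, $(1+\kappa t)^{-2}\le1-t\,(1-(1+\kappa)^{-2})$ for $0\le t\le1$. By (\ref{Lag}), the mean of $e^{-\rho}$ in the mode $(4,0)$ is $35/256$. Hence $\nu_{4,0}<-1.2$.

These inequalities persist for $\kappa$ near $\kr$. They show that the quadratic form in $w$ is $\nu_{3,6}|w_+|^2-{\cal Q}$. Here $w_+=c_{3,6}$, and ${\cal Q}$ is equivalent to the squared norm of the rest of $w$.

At $\kr$, the cubic term displayed in (\ref{G}) is ${\rm Re}\sum\bar\beta_m\Theta_m$, with
\begin{eqnarray*}
\Theta_0&=&-\nu_{2,0}c_1^2-(2\nu_{2,0}-S_1-6S_3)c_2^2\ ,\\
\Theta_2&=&-2\sqrt3\,(\nu_{2,2}-2S_3)c_1c_2\ ,\\
\Theta_4&=&-\sqrt3\,(\nu_{2,4}-S_3)c_1^2\ .
\end{eqnarray*}
The quartic term is
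\begin{eqnarray*}
&&\left(\tfrac12D+\tfrac94S_4\right)K_1^2+\left(\tfrac12D+\tfrac14S_0-2S_1-6S_3+6S_4\right)K_2^2\\
&&\quad+\ (D-S_1-6S_3+12S_4)K_1K_2+(6S_4-3S_3)K_1K_2\cos2\phi\ .
\end{eqnarray*}
Eliminating the cubic term, as we do next, adds $-\sum|\Theta_m|^2/(4\nu_{2,m})$ to this. By (\ref{nu2}), the result has exactly the coefficients (\ref{bpde}).

\subsection{Control of the higher modes}

Give $c$ weight $1$ and $\beta$ weight $2$. We remove the following monomials from ${\cal H}$, together with their conjugates. A subscript on $w$ indicates the level.
$$\begin{array}{l|l}
\mbox{monomials}&\mbox{divisors, up to }O(\delta)\\\hline
cc\bar\beta\ ,\ \ ccc\bar c\bar\beta&\nu_{2,m}\\
c\bar c\beta_m\bar\beta_{m'}\ \ (m\ne m')&\nu_{2,m}-\nu_{2,m'}\\
ccc\bar w_3\ ,\ \ cccc\bar w_4&\nu_{3,m}\ ,\ \ \nu_{4,m}\\
c\beta\bar w_3\ ,\ \ cc\beta\bar w_4&\nu_{2,m}-\nu_{3,m'}\ ,\ \ \nu_{2,m}-\nu_{4,m'}\\
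\beta\beta\bar w_4&\nu_{2,m}+\nu_{2,m'}-\nu_{4,m''}\\
cw_+\bar w_4&\nu_{3,6}-\nu_{4,m}
\end{array}$$
By the table of values and (\ref{high}), none of these divisors vanishes. Only the row $\beta\beta\bar w_4$ needs comment. All the sums $\nu_{2,m}+\nu_{2,m'}$ exceed $-0.616$, except $2\nu_{2,0}=-0.717$. But $\beta_0^2$ is radial, so in $\bar G$ it couples only to the mode $(4,0)$, for which $\nu_{4,0}<-1.2$.

We remove the listed monomials of degree $3$, then $4$, then $5$, by three Birkhoff steps. The generators are polynomials in the finitely many modes of levels $1$ to $4$, and obey the level rule. The transformation is thus smooth, and preserves both the level rule and (\ref{init}). We keep the same names for the new variables. The old and new $c$ differ by $O(\eta^2)$.

By (\ref{L}), all the variables are $O(\eta)$. Choose $C_0$ so that $|\beta(0)|\le\frac12C_0\eta^2$. We work on the maximal interval in $\tau\le\tau_0/\eta^2$ on which
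\begin{equation}
|\beta|\le C_0\eta^2\ ,\qquad\|w\|\le\eta^2\ .\label{boot}
\end{equation}
Write
$${\cal H}=N(c)+\sum_m\nu_{2,m}|\beta_m|^2+\nu_{3,6}|w_+|^2-{\cal Q}+{\cal R}\ ,$$
with $N$ as in Theorem 3. By the level rule and the removals just made, ${\cal R}$ consists of the following:
\begin{enumerate}
\item[(a)] terms in $c$ alone of size $O(\eta^6)$, including those due to $\kappa-\kr$, and terms $c\bar c|\beta_m|^2$;
\item[(b)] terms without $w$, of weight at least $8$;
\item[(c)] terms linear in $w$, with a coefficient of weight at least $5$;
\item[(d)] terms $cw\bar w$ and their conjugates, not containing $w_+$;
\item[(e)] terms quadratic in $w$ with a coefficient of weight at least $2$, and terms of higher degree in $w$;
\item[(f)] a Taylor remainder of degree $8$.
\end{enumerate}
Using $2\eta^5\|w\|\le\eta^8+\eta^2\|w\|^2$, we obtain
\begin{equation}
{\cal R}=O(\eta^6+\eta\|w\|^2)\ ,\qquad\partial{\cal R}/\partial c=O(\eta^5+\|w\|^2)\ .\label{R}
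\end{equation}

Now let ${\cal F}$ be one of $|\beta_m|^2$, $|w_+|^2$ and $N$. Each obeys the level rule, so $\{{\cal F},\bar G\}=\{{\cal F},{\cal H}\}=\{{\cal F},{\cal R}\}$. The functions $|\beta_m|^2$ and $|w_+|^2$ commute with the terms (a) and (d). For $N$ we use (\ref{R}) and $\partial N/\partial c=O(\eta^3)$. In every case
$$\{{\cal F},\bar G\}=O(\eta^8+\eta^2\|w\|^2)\ .$$
By (\ref{av}), each of these functions changes by at most
\begin{equation}
C\eta^6+C\eta^2\int_0^\tau\|w\|^2\,\dd\tau'\ .\label{chg}
\end{equation}
As ${\cal H}$ varies by $O(\eta^6)$, the change in ${\cal Q}$ obeys the same bound, with $C\eta\|w\|^2$ added to allow for ${\cal R}$. But $\|w\|^2\le C({\cal Q}+|w_+|^2)$, and the right hand side is initially $O(\eta^6)$. Absorbing the added term, we find that $\|w\|^2$ is itself bounded by an expression of the form (\ref{chg}).

Gronwall's inequality now gives $\|w\|=O(\eta^3)$, and then each $|\beta_m|^2$ changes by $O(\eta^6)$. For small $\eta$ this improves both inequalities in (\ref{boot}). They therefore hold for all $\tau\le\tau_0/\eta^2$.

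\subsection{The widths}

Apply (\ref{av}) to $X,Y,K_1,K_2$. By (\ref{R}), their brackets with ${\cal R}$ are $O(\eta^6)$. Their brackets with $N$ form a closed polynomial system. After dividing them by $\eta^2$ and using $\eta^2\tau$ as the time, they satisfy the integrated equations of the normal form with error $O(\eta^2)$. Their initial values have error $O(\eta)$. By Gronwall's inequality, $X$ differs from the normal form solution by $O(\eta^3)$ throughout.

Finally, $2x^2=1+h_{1,0}+h_{1,2}$. Both $\int x^2|u|^2$ and its $z$-derivative $2\,{\rm Im}\int x\bar uu_x$ are bounded quadratic forms on the form domain of $L$. Expanding them about $\varphi_0$ and using (\ref{L}) gives
$$a_{x,y}-1+\tfrac i2\dot a_{x,y}=(c_2\pm c_1)e^{-2iz}+O(\eta^2)\ .$$
Hence ${\cal A}_x^2-{\cal A}_y^2=2X+O(\eta^3)$. Since the normal form solution has $2X(0)=4\eta^2ds$, this proves Theorem 3.

\end{document}
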